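\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\p}{\partial}
\newcommand{\vd}{\nabla^{\mathtt v}}
\newcommand{\hd}{\nabla^{\mathtt h}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Rank-independent stability for tensor tomography]{A rank-independent stability estimate for tensor tomography in non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geodesic X-ray transform of symmetric $m$-tensors on a non-trapping manifold with strictly convex boundary, in any dimension. In non-positive curvature we prove that the $L^2\to H^{1/2}_T$ estimate of Paternain and Salo holds with a constant independent of $m$, when tensors are normed as functions on the unit sphere bundle. The reverse estimate holds with a constant of order $\sqrt m$, and both orders are optimal. The curvature assumption is necessary: if some sectional curvature is positive, the stability constant grows faster than every power of $m$. We also prove a half-derivative estimate with a sharp numerical constant.
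\end{abstract}

\maketitle

\section{Introduction}

The question studied in this paper is suggested by a computation in the plane.

\begin{Example}
Let $f$ be a divergence-free symmetric $m$-tensor field on $\mathbb R^2$ with Schwartz components, and let
\[
Rf(s,v)=\int_{\mathbb R}f_{sv+tv^\perp}(v^\perp,\dots,v^\perp)\,dt,\qquad s\in\mathbb R,\ v\in S^1.
\]
The tensor $\hat f(\xi)$ is a multiple of $(\xi^\perp)^{\otimes m}$. The Fourier transform of $Rf$ in $s$ therefore has modulus $(2\pi)^{1/2}|\hat f(\sigma v)|$ at frequency $\sigma$, and
\[
\norm{f}_{L^2(\mathbb R^2)}=(4\pi)^{-1/2}\norm{\,|D_s|^{1/2}Rf}_{L^2(\mathbb R\times S^1)}.
\]
Half a derivative of the data controls $f$, with the same constant for every rank.
\end{Example}

We ask which compact manifolds with boundary admit such an estimate uniformly in the rank. With the norms defined below, they are exactly those of non-positive curvature.

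Throughout, $(M,g)$ is a compact connected non-trapping Riemannian manifold of dimension $d\ge2$ with smooth strictly convex boundary. In non-positive curvature, non-trapping is equivalent to being simply connected. Let $SM$ be the unit sphere bundle, $\varphi_t$ the geodesic flow, $X$ its generator and $\tau$ the exit time. Let $\nu$ be the outer unit normal, $\mu=\langle v,\nu\rangle$, and $\p_\pm SM=\{(x,v)\in\p SM:\pm\mu\le0\}$. For a function $F$ on $SM$ put
\[
IF(x,v)=\int_0^{\tau(x,v)}F(\varphi_t(x,v))\,dt,\qquad (x,v)\in\p SM.
\]
This is the geodesic X-ray transform on $\p_+SM$, \emph{extended by zero} to $\p_-SM$. A symmetric $m$-tensor field $f$ defines the function $\ell_mf(x,v)=f_x(v,\dots,v)$, and we write $I_m=I\ell_m$.

The transform $I_m$ annihilates the potential tensors $d^sp$, where $p\in H^1_0(S^{m-1}(T^*M))$ and $d^s$ is the symmetrized covariant derivative. The solenoidal part $f_s$ of $f$ satisfies $\norm{f_s}_{L^2}=\inf_p\norm{f-d^sp}_{L^2}$. To compare different ranks we measure all integrands in the same space, and set
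\[
\norm{f}_*=\inf\big\{\norm{\ell_m(f-d^sp)}_{L^2(SM)}:p\in H^1_0(S^{m-1}(T^*M))\big\},
\]
with $p=0$ if $m=0$. For each fixed $m$ this is equivalent to $\norm{f_s}_{L^2}$.

For a function $h$ on $\p SM$, let $\nabla^\parallel h$ be its horizontal gradient along $\p M$. The space $H^1_T(\p SM)$ has squared norm $\norm{h}_{L^2}^2+\norm{\nabla^\parallel h}_{L^2}^2$, and $H^{1/2}_T=[L^2,H^1_T]_{1/2}$. Our starting point is the following result.

\begin{Theorem}[Paternain and Salo, {\cite[Theorems 1.3 and 6.6]{PS21}}]\label{thm:PS}
Suppose that $(M,g)$ has non-positive sectional curvature. For each $m\ge0$ there is $C_m$ such that
\[
\norm{f_s}_{L^2}\le C_m\norm{I_mf}_{H^{1/2}_T(\p SM)},\qquad f\in H^1(S^m(T^*M)).
\]
\end{Theorem}

We have stated it with the norm of the zero extension, which is what the proof in \cite{PS21} uses. Remark \ref{rem:zero} explains why this matters.

We shall use a smaller norm on the data. Let $Y$ be the horizontal lift of $v-\mu\nu$, which is a vector field on $\p SM$. The boundary term of the Pestov identity involves the operator
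\[
Th=\mu\nabla^\parallel h-(Yh)\nu.
\]
We take its closure in $L^2(\p SM)$ and define $\cH^s$ by the norm $\norm{(1+T^*T)^{s/2}h}_{L^2(\p SM)}$. Since $|Yh|\le|Th|\le|\nabla^\parallel h|$, interpolation gives
\[
\norm{h}_{\cH^{1/2}}\le\norm{h}_{H^{1/2}_T(\p SM)}.
\]
The two norms coincide when $d=2$. Our main result is the following.

\begin{Theorem}\label{thm:main}
Suppose that $(M,g)$ has non-positive sectional curvature. There are constants $C_1,C_2$ such that for all $m\ge0$ and all $f\in L^2(S^m(T^*M))$,
\begin{equation}\label{eq:main}
C_1^{-1}\norm{f}_*\le\norm{I_mf}_{\cH^{1/2}}\le C_2\sqrt{m+1}\,\norm{f}_*.
\end{equation}
On every such manifold, both inequalities have the optimal order in $m$.
\end{Theorem}

The constant $C_1$ depends only on $d$ and on the numbers $r,\Lambda$ in \eqref{eq:collar}, which describe a collar of $\p M$. It does not depend on the diameter, or on the size of the curvature outside that collar. The curvature hypothesis cannot be weakened.

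\begin{Theorem}\label{thm:converse}
Let $C(m)\in(0,\infty]$ be the best constant in $\norm{f}_*\le C(m)\norm{I_mf}_{\cH^{1/2}}$. If some sectional curvature of $(M,g)$ is positive, then $m^{-N}C(m)\to\infty$ for every $N$. This remains true with any Sobolev norm on $\p SM$ in place of $\cH^{1/2}$. Consequently,
\[
\sup_mC(m)<\infty\quad\Longleftrightarrow\quad (M,g)\text{ has non-positive sectional curvature.}
\]
\end{Theorem}

In the tensor norm of Theorem \ref{thm:PS} the constant must grow, even in flat space, because that norm is exponentially larger than the $L^2(SM)$ norm on trace-free tensors. Theorem \ref{thm:main} gives the optimal general bound.

\begin{Corollary}\label{cor:tensor}
Theorem \ref{thm:PS} holds with $C_m=C\,2^{m/2}(m+1)^{(d-2)/4}$, where $C$ is independent of $m$. On every strictly convex Euclidean domain this order is attained.
\end{Corollary}

If the half derivative is taken in the vertical variable, the dependence on the manifold disappears too. Let $G$ be the function on $SM$ with $XG=0$ and $G=I_mf/\tau$ on $\p_+SM$. It is determined by the data, being the mean value of $\ell_mf$ on each geodesic. Let $G=\sum G_l$ be its expansion in vertical spherical harmonics.

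\begin{Theorem}\label{thm:absolute}
Suppose that $(M,g)$ has non-positive sectional curvature. For all $m\ge0$ and $f\in C^\infty(S^m(T^*M))$,
\[
\sum_{l\ge0}\norm{G_l}_{L^2(SM)}^2\le\norm{f}_*^2\le\sum_{l\ge0}\max\{1,2(l-m)\}\norm{G_l}_{L^2(SM)}^2.
\]
In this generality the number $2$ cannot be lowered.
\end{Theorem}

The main difficulty is the first inequality in \eqref{eq:main}. The transport estimate \cite[Theorem 5.1]{PS21} is already uniform in $m$, but the potential that it produces does not vanish on $\p M$. Correcting this by a general extension operator, as in \cite{PS21}, can cost a factor $m^{1/4}$ (Remark \ref{rem:loss}). We use instead the fact that the data at the two ends of a geodesic come from a single first integral $H$. We multiply $H$ by a phase $e^{i\theta}$, which turns from $-i$ to $i$ along each geodesic and varies only near $\p M$. For $e^{i\theta}H$, the error in the weighted Pestov identity reduces to commutators on individual fibres. These contain no horizontal derivatives, and a Hardy inequality bounds them independently of the degree. The cancellation is of the same kind as in the IMS localization formula \cite[Section 3.1]{CFKS}.

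\subsection{Related results and other methods}
Solenoidal injectivity in non-positive curvature, with a conditional $H^1$ estimate, goes back to Pestov and Sharafutdinov \cite{PS88,Sh}. Estimates with half a derivative were obtained by Boman and Sharafutdinov \cite{BS} in Euclidean domains. Assylbekov and Stefanov \cite{AS} proved two-sided estimates on simple manifolds for $m\le2$, assuming solenoidal injectivity when $m=2$ and using the geodesics of a larger manifold. These works, like Theorem \ref{thm:PS}, treat one rank at a time.

On the Euclidean disc, Kazantsev and Bukhgeim \cite{KB} computed the singular value decomposition for all ranks. For $m=0$ on discs of constant curvature see Monard \cite{Mo}, and see \cite{Mo23} for a survey of mapping properties. Injectivity without a curvature assumption is proved for simple surfaces in \cite{PSU13}, and is studied further in the recent preprints \cite{TT,LR}, which we do not use. In particular, the growth in Theorem \ref{thm:converse} occurs on manifolds where every $I_m$ is solenoidally injective.

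We rely on the localized Pestov identity with boundary term from \cite{PS21}. The weights in Section \ref{sec:pestov} are a variant of those used for the Beurling transform in \cite{PSU15}. Lemma \ref{lem:avg} is a velocity averaging lemma in the sense of \cite{GLPS}, with explicit dependence on the degree. We do not treat trapping or non-convex boundaries, and we do not determine the exact rate in Theorem \ref{thm:converse}.

\section{Geometric preliminaries}

Norms and inner products without a subscript are those of $L^2(SM)$. Functions may be complex valued. We embed $M$ in a closed Riemannian manifold $\widehat M$ of the same dimension.

\medskip\noindent{\bf Spherical harmonics.}
Let $\vd$ and $\hd$ be the vertical and horizontal gradients, with values in $\{v\}^\perp$, and let $Rw=R(w,v)v$ be the curvature operator. We recall from \cite{PSU15} that
\begin{equation}\label{eq:comm}
[X,\vd]=-\hd,\qquad [X,\hd]=R\vd.
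\end{equation}
Let $\Omega_l$ be the space of smooth eigenfunctions of the vertical Laplacian $\Delta$ with eigenvalue $\lambda_l=l(l+d-2)$. We write $u=\sum u_l$, and $u_{\le m}$, $u_{>m}$ for the partial sums. Components with negative index are zero. One has $X=X_++X_-$ with $X_\pm:\Omega_l\to\Omega_{l\pm1}$.

Put $\check u(x,v)=u(x,-v)$. We say that $u$ has parity $j$ if $\check u=(-1)^ju$. The map $\ell_m$ identifies $m$-tensors with functions of parity $m$ and degree at most $m$, and $X\ell_{m-1}=\ell_md^s$. The map $h\mapsto\check h$ is an isometry of each $\cH^s$.

\medskip\noindent{\bf Localized Pestov identity.}
Let $\alpha_0=d-1$, and for $l\ge1$ let
\[
\alpha_l=\frac{(2l+d-2)(l+d-1)}{l+d-2},\qquad\beta_l=\frac{(l-1)(2l+d-2)}{l}.
\]
By \cite[Proposition 4.1]{PS21}, every $u\in\Omega_l$ with $l\ge1$ satisfies
\begin{equation}\label{eq:pestov}
\beta_{l+1}\norm{X_+u}^2=\alpha_{l-1}\norm{X_-u}^2+\norm{Z(u)}^2-(R\vd u,\vd u)+P(u,u).
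\end{equation}
Here $P(u,w)=(Tu,\vd w)_{L^2(\p SM)}$. The form $P$ is Hermitian, and $P(u_k,w_l)=0$ for $k\ne l$ \cite[Lemmas 3.5 and 4.3]{PS21}. The term $Z(u)$ is defined by the orthogonal decomposition
\[
\hd u=\frac{\vd X_+u}{l+1}-\frac{\vd X_-u}{l+d-3}+Z(u).
\]
The middle term is omitted for $l\le1$, and $Z(u)=0$ for $l=0$. It follows that
\begin{equation}\label{eq:hd}
\norm{\hd u}^2\le(d-1)\norm{Xu}^2+\norm{Z(u)}^2,\qquad u\in\Omega_l.
\end{equation}
All of this also holds on $\widehat M$, with $P=0$.

For $l\ge1$ we have $\lambda_l^{1/2}\le l+d-2\le\alpha_{l-1}\le C_dl$. Put $D_l=\beta_{l+1}/\alpha_{l-1}$ and $D_0=1$. If $d=2$, then $D_1=2$ and $D_l=1$ for $l\ge2$. If $d\ge3$ and $l\ge1$, then
\[
D_l=1-\frac{(d-2)(d-4)}{(l+1)(2l+d-4)(l+d-2)}.
\]
Thus $D_l\le1$ for $d\ge4$, and $D_l\le1+(l+1)^{-2}$ for $d=3$. Since $e^{\pi^2/6-1}<2$, in all dimensions
\begin{equation}\label{eq:product}
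\prod_{l\ge0}\max\{1,D_l\}\le2.
\end{equation}

\medskip\noindent{\bf A collar of the boundary.}
Let $\rho$ be the distance to $\p M$. Extend $\mu$ by $\mu=-X\rho$, and put $\kappa=X\mu=-\nabla^2\rho(v,v)$. By strict convexity there are $0<r\le1\le\Lambda$ such that $\rho$ is smooth on $U=\{\rho\le r\}$ and
\begin{equation}\label{eq:collar}
\kappa\ge\Lambda^{-1}(1-\mu^2),\qquad|\nabla^2\rho|+|\nabla^3\rho|\le\Lambda\qquad\text{on }SU.
\end{equation}

\section{Weighted Pestov identity}\label{sec:pestov}

Fix $n\ge0$. Let $a_k=0$ for $k\le n$, and $a_k=\prod_{l=n}^{k-1}\max\{1,D_l\}$ for $k>n$. This sequence is non-decreasing, and $a_{l+1}\ge D_la_{l-1}$. By \eqref{eq:product}, $1\le a_k\le2$ for $k>n$. For smooth $u$ define
\begin{equation}\label{eq:Q}
\begin{split}
Q_n(u)&=\sum_ka_k\big(\norm{X_+u_{k-1}}^2-\norm{X_-u_{k+1}}^2\big)\\
&=\sum_ka_k\re\big((Xu)_k,\,X_+u_{k-1}-X_-u_{k+1}\big).
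\end{split}
\end{equation}
Group the terms of the first line by the degree of $u_l$, and apply \eqref{eq:pestov} for $l\ge n+2$. With $b_l=a_{l-1}/\alpha_{l-1}$ this gives
\begin{equation}\label{eq:weighted}
Q_n(u)\ge a_{n+1}\norm{X_+u_n}^2+\sum_{l\ge n+2}b_l\Big(\norm{Z(u_l)}^2-(R\vd u_l,\vd u_l)+P(u_l,u_l)\Big).
\end{equation}

\begin{Lemma}\label{lem:lower}
In non-positive curvature, every $u\in C^\infty(SM)$ satisfies
\[
\norm{X_+u_n}^2\le Q_n(u)+2\norm{u|_{\p SM}}_{\cH^{1/2}}^2.
\]
\end{Lemma}

\begin{proof}
We estimate the boundary term as in \cite[Lemma 5.3]{PS21}. The form
\[
\mathcal B(u,w)=\sum_{l\ge n+2}b_lP(u_l,w_l)=\Big(Tu,\vd\sum_{l\ge n+2}b_lw_l\Big)_{L^2(\p SM)}
\]
is Hermitian. Since $b_l\lambda_l^{1/2}\le2$, it is bounded by $2\norm{u}_{\cH^1}\norm{w}_{\cH^0}$, and hence also by $2\norm{u}_{\cH^0}\norm{w}_{\cH^1}$. Interpolation gives $|\mathcal B(u,u)|\le2\norm{u}^2_{\cH^{1/2}}$. Now use \eqref{eq:weighted}.
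\end{proof}

We next express $Q_n$ through a commutator. A real sequence $\psi$ defines the fibrewise operator $\Psi u=\sum\psi(l)u_l$. If $\sigma_k=\psi(k+1)-\psi(k)$ and $\sigma_{-1}=0$, then
\begin{equation}\label{eq:PsiX}
([\Psi,X]u)_k=\sigma_{k-1}X_+u_{k-1}-\sigma_kX_-u_{k+1}.
\end{equation}

\begin{Lemma}\label{lem:commform}
For every $n$ there is a real sequence $\psi$ with $|\psi(k+1)-\psi(k)|\le4$ such that
\[
Q_n(u)\le\re(Xu,[\Psi,X]u)+2\norm{Xu}^2,\qquad u\in C^\infty(SM).
\]
\end{Lemma}

\begin{proof}
Take $\psi(0)=0$ and define the increments by $\sigma_k=2a_k-\sigma_{k-1}$. Since $a_k$ is non-decreasing, induction gives $0\le\sigma_k\le2a_k\le4$. For $p=X_+u_{k-1}$ and $q=X_-u_{k+1}$ we have
\[
\re(p+q,\sigma_{k-1}p-\sigma_kq)=a_k(\norm{p}^2-\norm{q}^2)+\tfrac12(\sigma_{k-1}-\sigma_k)\norm{p+q}^2.
\]
Sum over $k$ and use \eqref{eq:PsiX}.
\end{proof}

The Lipschitz bound is the only property of this sequence that we shall use. It is the source of the uniformity in the degree.

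\begin{Lemma}\label{lem:fibre}
Suppose that $|\psi(k+1)-\psi(k)|\le4$ for all $k$. The following bounds hold for operator norms on $L^2(S_xM)$.
\begin{enumerate}
\item If $q$ is a polynomial in $v$ of degree at most $j$, then $\norm{[\Psi,q]}\le4j(j+1)\sup_{S_xM}|q|$.
\item If $x\in U$, $b\in C_c^\infty(\mathbb R)$ and $\delta>0$, then $\norm{[\Psi,b(\mu/\delta)]}\le C_b/\delta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Multiplication by $q$ is the sum over $|k|\le j$ of the operators $q^{(k)}u=\sum_l(qu_l)_{l+k}$. By orthogonality $\norm{q^{(k)}}\le\sup|q|$. The commutator $[\Psi,q^{(k)}]$ is $q^{(k)}$ composed with the multiplier $\psi(l+k)-\psi(l)$, which is bounded by $4|k|$. This proves (1).

In particular $\norm{[\Psi,\mu]}\le8$. On smooth functions,
\[
[\Psi,e^{it\mu}]=i\int_0^te^{i(t-t')\mu}[\Psi,\mu]e^{it'\mu}\,dt',
\]
so this commutator has norm at most $8|t|$. Fourier inversion for $b$ gives (2).
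\end{proof}

\section{Extension from the boundary}

In this section constants depend only on $d$, $r$ and $\Lambda$. On $SU\setminus\p SM$ put
\[
\delta=\sqrt\rho,\qquad s=\mu/\delta.
\]
Fix a smooth odd real function $\Theta$ with $\Theta(s)=\pi/2$ for $s\ge1$. Fix also a smooth real function $\chi$ on $[0,\sqrt r]$, equal to $1$ near $0$ and to $0$ near $\sqrt r$. Define
\[
\theta=\chi(\delta)\Theta(s),
\]
and let $\theta=0$ outside $SU$. This function is odd in $v$. Near each point of $\p SM$ with $\mu\neq0$ it equals the constant $\frac\pi2\operatorname{sgn}\mu$. It therefore extends smoothly to $SM\setminus S(\p M)$.

\begin{Proposition}\label{prop:ext}
Assume non-positive curvature. Let $H\in C^\infty(SM)$ be real, with $XH=0$ and $H=0$ near $S(\p M)$. Let $h_\pm$ equal $H$ on $\p_\pm SM$ and zero on the rest of $\p SM$. Then $w=\frac12H\sin\theta$ is smooth, $w|_{\p SM}=\frac12(h_--h_+)$, and
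\[
\norm{Xw}+\sup_{n\ge0}\norm{X_+w_n}\le C\big(\norm{h_+}_{\cH^{1/2}}+\norm{h_-}_{\cH^{1/2}}\big).
\]
\end{Proposition}

The proof uses three lemmas, in which $H$ and $h_\pm$ are as above. The first contains the main cancellation.

\begin{Lemma}\label{lem:ims}
The smooth function $W=e^{i\theta}H$ satisfies, for all $n\ge0$,
\[
\max\{Q_n(W),\norm{XW}^2\}\le C\int_{SU}\frac{H^2}{\sqrt\rho\,(\mu^2+\rho)}.
\]
\end{Lemma}

\begin{proof}
Let $\omega=X\theta$. Then $XW=i\omega W$ and $X^2W=(iX\omega-\omega^2)W$. Also $XW$ vanishes near $\p SM$. Take $\Psi$ from Lemma \ref{lem:commform} and integrate by parts:
\begin{equation}\label{eq:ims}
\begin{split}
\re(XW,[\Psi,X]W)&=(XW,\Psi XW)+\re(X^2W,\Psi W)\\
&=\re(\omega W,[\Psi,\omega]W)+\tfrac12\big(i[\Psi,X\omega]W,W\big).
\end{split}
\end{equation}
In the last line $\omega$ and $X\omega$ act by multiplication, so we can estimate it on each fibre separately.

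Call a function \emph{admissible} if it is a finite sum of terms $c(\delta)b(s)q$, where $c\in C^\infty([0,\sqrt r])$, $b\in C_c^\infty(\mathbb R)$ and $q\in\{1,\kappa,\kappa^2,X\kappa\}$. This class is preserved by multiplication by $s$. Each $q$ is a polynomial in $v$ of degree at most $4$, and is bounded by \eqref{eq:collar}. Hence an admissible function $A$ is bounded, and Lemma \ref{lem:fibre} gives, on each fibre,
\begin{equation}\label{eq:adm}
\norm{[\Psi,A]}\le C/\delta,\qquad\norm{[\Psi,s]}\le8/\delta.
\end{equation}

From $X\delta=-s/2$ and $\delta Xs=\kappa+s^2/2$ we obtain
\begin{align*}
A&:=\delta\omega=\chi(\delta)\Theta'(s)(\kappa+s^2/2)-\tfrac12\delta\chi'(\delta)s\Theta(s),\\
B&:=\delta^2X\omega=\delta XA+\tfrac12sA.
\end{align*}
The variable $s$ is bounded on the support of $\chi'(\delta)$, so a cutoff in $s$ may be inserted in the second term of $A$. Thus $A$ and $B$ are admissible.

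Put $\zeta=s+i$ and $W=\zeta V$. The Leibniz rule gives
\begin{align*}
[\Psi,A]\zeta&=[\Psi,A\zeta]-A[\Psi,s],\\
\bar\zeta[\Psi,B]\zeta&=[\Psi,\bar\zeta B\zeta]-[\Psi,s]B\zeta-\bar\zeta B[\Psi,s].
\end{align*}
Both operators have norm at most $C/\delta$ by \eqref{eq:adm}. Moreover $|\omega W|=\delta^{-1}|A\zeta V|\le C\delta^{-1}|V|$. Since $\delta\le1$, it follows that \eqref{eq:ims} and $\norm{XW}^2$ are both bounded by
\[
C\int_{SU}\delta^{-3}|V|^2=C\int_{SU}\frac{H^2}{\sqrt\rho\,(\mu^2+\rho)}.
\]
Lemma \ref{lem:commform} completes the proof.
\end{proof}

\begin{Lemma}\label{lem:santalo}
One has
\[
\int_{SU}\frac{H^2}{\sqrt\rho\,(\mu^2+\rho)}\le C\int_{\p SM}\frac{H^2}{|\mu|}.
\]
\end{Lemma}

\begin{proof}
By time reversal it suffices to treat $SU\cap\{\mu>0\}$. There $\dot\rho=-\mu<0$ and $\dot\mu=\kappa\ge0$. Each geodesic therefore meets this set in a single interval, which ends at its exit point. Let $\rho_1$ be the supremum of $\rho$ on this interval, and let $\mu_0$ be the value of $\mu$ at the exit point.

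With $\rho$ as parameter, $d(\mu^2)/d\rho=-2\kappa$. By \eqref{eq:collar} we get $\mu_0^2\le\mu^2+2\Lambda\rho$. We also get that $(1-\mu^2)e^{-2\rho/\Lambda}$ is non-decreasing in $\rho$, whence
\begin{equation}\label{eq:depth}
\mu^2\ge1-e^{-2(\rho_1-\rho)/\Lambda}\ge c(\rho_1-\rho).
\end{equation}
Consequently, on this interval,
\[
\int\frac{dt}{\sqrt\rho\,(\mu^2+\rho)}\le\frac{C}{\mu_0^2}\int_0^{\rho_1}\frac{d\rho}{\sqrt{\rho(\rho_1-\rho)}}=\frac{C\pi}{\mu_0^2}.
\]
Since $H$ is constant on geodesics, the claim follows from Santal\'o's formula, which contributes a factor $\mu_0$.
\end{proof}

\begin{Lemma}[Hardy inequality]\label{lem:hardy}
One has $\int_{\p SM}h_\pm^2/|\mu|\le C\norm{h_\pm}^2_{\cH^{1/2}}$.
\end{Lemma}

\begin{proof}
Using $v\mapsto-v$, we need only consider $h=h_+$, which vanishes where $\mu\ge0$. Let $\Phi_t$ be the flow of $Y$. The divergence of $Y$ is $-\mu$ times the trace of the second fundamental form, so it is bounded by $d\Lambda$. Together with $|Y\eta|\le|T\eta|$, this gives
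\[
\norm{\eta\circ\Phi_t-\eta}_{\cH^0}\le C\min\{\norm{\eta}_{\cH^0},t\norm{\eta}_{\cH^1}\},\qquad0<t\le1.
\]
Split $h$ at the value $\lambda=1/t$ in the spectrum of $(1+T^*T)^{1/2}$, and apply this bound to the two pieces. Since $\int_0^\infty\min\{1,t\lambda\}^2t^{-2}\,dt=2\lambda$, we obtain
\[
\int_0^1\norm{h\circ\Phi_t-h}_{\cH^0}^2\frac{dt}{t^2}\le C\norm{h}^2_{\cH^{1/2}}.
\]
On $\p SM$ we have $Y\mu=\kappa\ge\Lambda^{-1}(1-\mu^2)$. Thus at a point where $-1/(4\Lambda)\le\mu<0$, we have $h\circ\Phi_t=0$ for all $t\ge2\Lambda|\mu|$. The left side is therefore at least the integral of $h^2/(4\Lambda|\mu|)$ over these points. On the rest of the support of $h$ the weight $1/|\mu|$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
We have $w=\frac12\operatorname{Im}W$ and $W|_{\p SM}=i(h_--h_+)$. Lemmas \ref{lem:ims}--\ref{lem:hardy} bound $\norm{XW}^2$ and $Q_n(W)$ from above, uniformly in $n$. Lemma \ref{lem:lower} then bounds $\norm{X_+W_n}^2$. The operators $X$, $X_+$ and the projections onto $\Omega_n$ are real, so we may take imaginary parts.
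\end{proof}

\begin{Remark}\label{rem:loss}
General boundary data have no extension of the same degree with such a bound. Let $d=2$ and let the curvature be at most $-1$. For $l\ge2$ there is $q$ of pure degree $l$ on $\p SM$ with $\norm{q}_{L^2}=1$ and $\norm{q}_{H^1_T}=O(1)$: take a parallel section along $\p M$ and correct its holonomy by a linear phase. If $p\in\Omega_l$ extends $q$, then $Z(p)=0$, and \eqref{eq:pestov} gives $l\norm{p}^2+\norm{X_-p}^2\lesssim\norm{X_+p}^2+1$. The trace inequality $1\lesssim\norm{p}(\norm{p}+\norm{Xp}+\norm{\hd p})$ and \eqref{eq:hd} then force $\norm{X_+p}\gtrsim l^{1/4}$ for large $l$.
\end{Remark}

\section{Boundedness up to the boundary}

Here we prove the second inequality in \eqref{eq:main}. No curvature assumption is needed. Constants may depend on $(M,g)$, but not on $m$.

Let $L=(1+\Delta_{\rm Sas})^{1/2}$, where $\Delta_{\rm Sas}$ is the Laplacian of the Sasaki metric on $S\widehat M$, and put $\norm{u}_s=\norm{L^su}_{L^2(S\widehat M)}$. Horizontal lifts of vector fields commute with $\Delta$, and hence so does $L$. The expansion $u=\sum u_l$ is therefore orthogonal in each of these norms, and $\norm{u_l}_{1/2}^2\ge(1+\lambda_l)^{1/2}\norm{u_l}_0^2$.

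\begin{Lemma}\label{lem:avg}
For $u\in C^\infty(S\widehat M)$ and $m\ge0$,
\[
\norm{u_{\le m}}_0^2\le C(m+1)\big(\norm{u}_{-1/2}^2+\norm{Xu}_{-1/2}^2\big).
\]
\end{Lemma}

\begin{proof}
Let $E=\norm{u}_{1/2}^2+\norm{Xu}_{1/2}^2$. We have $\norm{X_\pm u_l}_{-1/2}\le\norm{Xu_l}_{-1/2}\le C\norm{u_l}_{1/2}$. The second line of \eqref{eq:Q} thus gives $Q_n(u)\le CE$ for all $n$. The curvature terms in \eqref{eq:weighted} are bounded in absolute value by $C\sum\lambda_l^{1/2}\norm{u_l}_0^2\le CE$. Using \eqref{eq:weighted}, and \eqref{eq:pestov} for $Z(u_1)$, we conclude that
\[
\sup_n\norm{X_+u_n}_0^2+\sum_{l\ge1}l^{-1}\norm{Z(u_l)}_0^2\le CE.
\]
Also $\norm{X_-u_l}_0\le\norm{Xu}_0+\norm{X_+u_{l-2}}_0$. By \eqref{eq:hd},
\[
\norm{u_{\le m}}_1^2=\sum_{l\le m}\big((1+\lambda_l)\norm{u_l}_0^2+\norm{Xu_l}_0^2+\norm{\hd u_l}_0^2\big)\le C(m+1)E.
\]
Apply this to $L^{-1}u$, and note that $[X,L^{-1}]$ is a pseudodifferential operator of order $-1$.
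\end{proof}

\begin{Proposition}\label{prop:upper}
For all $f\in L^2(S^m(T^*M))$ one has $\norm{I_mf}_{\cH^{1/2}}\le C\sqrt{m+1}\,\norm{f}_*$.
\end{Proposition}

\begin{proof}
The map $I_m:L^2\to L^2$ is continuous \cite[Theorem 4.2.1]{Sh} and annihilates potential tensors. It is therefore enough to prove the bound for smooth $f$ supported in the interior, with $\norm{F}$ in place of $\norm{f}_*$, where $F=\ell_mf$.

We first work on a larger manifold, as in \cite{AS}. Extend $\rho$ as a signed distance, and let $M_1=\{\rho\ge-\varepsilon\}\subset\widehat M$ with $\varepsilon$ small. Then $M_1$ is non-trapping with strictly convex boundary, and each of its geodesics meets $M$ in at most one interval. The entry point map $\varpi:SM_1^{\rm int}\to\p_+SM_1$ is a submersion.

Let $\cG=\varpi(SM)$, with the Santal\'o measure. Near geodesics tangent to $\p M$, the function $\rho_*(\gamma)=\max\rho\circ\gamma$ is smooth, because the maximum is non-degenerate. Moving the point of tangency along the normal shows that $d\rho_*\ne0$. Hence $\cG$ is a compact smooth domain, given near its boundary by $\rho_*\ge0$. The bijection $\varpi:\p_+SM\to\cG$ preserves the Santal\'o measures, and \eqref{eq:depth} gives
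\begin{equation}\label{eq:dist}
\operatorname{dist}(\varpi(x,v),\p\cG)\le C\mu^2,\qquad(x,v)\in\p_+SM.
\end{equation}

Let $\phi_F\in C_c^\infty(\cG^{\rm int})$ be the ray transform of $F$ in $M_1$. Choose $\chi_1\in C_c^\infty(M_1^{\rm int})$ equal to $1$ on $M$. For $\eta\in C^\infty(\p SM_1)$ put $u=\chi_1\,\eta\circ\varpi$, so that $Xu=(X\chi_1)\,\eta\circ\varpi$. Since $\varpi$ is a submersion, $\norm{u}_{-1/2}+\norm{Xu}_{-1/2}\le C\norm{\eta}_{H^{-1/2}}$. Santal\'o's formula and Lemma \ref{lem:avg} give
\[
|(\phi_F,\eta)_{L^2(\cG)}|=|(F,u_{\le m})|\le C\sqrt{m+1}\,\norm{F}\,\norm{\eta}_{H^{-1/2}}.
\]
By duality,
\begin{equation}\label{eq:outer}
\norm{\phi_F}_{H^{1/2}(\p SM_1)}\le C\sqrt{m+1}\,\norm{F}.
\end{equation}

We now return to $\p SM$. For $\phi\in C_c^\infty(\cG^{\rm int})$ and $0\le\re z\le1$, let $\mathcal R_z\phi=|\mu|^{1/2-z}\phi\circ\varpi$ on $\p_+SM$, extended by zero. If $\re z=0$, then $\norm{\mathcal R_z\phi}_{\cH^0}=\norm{\phi}_{L^2(\cG)}$. For a first integral $u$ one has $Tu=\mu\hd u$. Hence for $\re z=1$,
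\[
|T\mathcal R_z\phi|\le C|\mu|^{1/2}\big(|d\phi|\circ\varpi+(1+|z|)\mu^{-2}|\phi|\circ\varpi\big).
\]
By \eqref{eq:dist} and the classical Hardy inequality in $\cG$, this implies $\norm{\mathcal R_z\phi}_{\cH^1}\le C(1+|z|)\norm{\phi}_{H^1_0(\cG)}$. Interpolation of the analytic family $e^{z^2}\mathcal R_z$ shows that $\mathcal R_{1/2}$ is bounded from $[L^2(\cG),H^1_0(\cG)]_{1/2}$ to $\cH^{1/2}$. The norm of the first space is equivalent to the $H^{1/2}$ norm of the zero extension \cite[Chapter 1, Section 11]{LM}. Since $\mathcal R_{1/2}\phi_F=I_mf$, the result follows from \eqref{eq:outer}.
\end{proof}

\section{Stability modulo potential tensors}

In this section the curvature is non-positive. By separating real and imaginary parts we may assume that $f$ is real. Both stability estimates use the following choice of potential.

\begin{Lemma}\label{lem:gauge}
Let $f$ be a smooth $m$-tensor field. Let $z\in C^\infty(SM)$ have parity $m+1$ and vanish on $\p SM$, and put $G=\ell_mf-Xz$. Then
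\[
\norm{f}_*\le\norm{G+X(z_{>m})}=\norm{G_{\le m}+X_-z_{m+1}}
\]
and
\[
\norm{X_-z_{m+1}}^2\le D_{m+1}\norm{X_+z_{m+1}}^2\le Q_{m+1}(z).
\]
\end{Lemma}

\begin{proof}
By parity, $z_{\le m}=\ell_{m-1}p$ for a smooth tensor $p$ that vanishes on $\p M$. Then $\ell_m(f-d^sp)=G+X(z_{>m})$. The left side has degree at most $m$, so the right side equals $G_{\le m}+X_-z_{m+1}$. The second assertion follows from \eqref{eq:pestov} and \eqref{eq:weighted}, in which all boundary terms vanish.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
The second inequality is Proposition \ref{prop:upper}. By that proposition and density, it suffices to prove the first for smooth $f$ supported in the interior. Let $F=\ell_mf$, $t_+=\tau(x,v)$ and $t_-=-\tau(x,-v)$. Define
\[
u^+=\int_0^{t_+}F\circ\varphi_t\,dt,\qquad u^-=\int_{t_-}^0F\circ\varphi_t\,dt.
\]
These functions are smooth and vanish near $S(\p M)$. Put $H=u^++u^-$ and $u=\frac12(u^--u^+)$. Then $XH=0$ and $Xu=F$, and $H$ and $u$ have parity $m$ and $m+1$ respectively. In the notation of Proposition \ref{prop:ext},
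\[
h_+=I_mf,\qquad h_-=(-1)^m\check h_+,\qquad u|_{\p SM}=\tfrac12(h_--h_+).
\]

Let $w=\frac12H\sin\theta$. Then $z=u-w$ has parity $m+1$, vanishes on $\p SM$, and satisfies $F-Xz=Xw$. Lemma \ref{lem:gauge} yields
\[
\norm{f}_*\le\norm{Xw}+\sqrt2\,\norm{X_+w_{m+1}}+\sqrt2\,\norm{X_+u_{m+1}}.
\]
The first two terms are at most $C\norm{I_mf}_{\cH^{1/2}}$ by Proposition \ref{prop:ext}. Since $Xu$ has degree at most $m$, \eqref{eq:Q} gives $Q_{m+1}(u)=0$. By Lemma \ref{lem:lower} the last term is therefore at most $2\norm{I_mf}_{\cH^{1/2}}$. The resulting constant depends only on $d$, $r$ and $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absolute}]
Extend $F=\ell_mf$ smoothly to $S\widehat M$, and let $\mathcal F(t)=\int_0^tF\circ\varphi_{t'}\,dt'$. Then
\[
G=\frac{\mathcal F(t_+)-\mathcal F(t_-)}{t_+-t_-},\qquad z:=\int_{t_-}^0(F-G)\circ\varphi_t\,dt=\frac{t_-\mathcal F(t_+)-t_+\mathcal F(t_-)}{t_+-t_-}.
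\]
Both expressions are smooth functions of $(x,v,t_+,t_-)$, symmetric in $t_\pm$. By Whitney's theorem on even functions, they are smooth functions of $(x,v)$, $t_++t_-$ and $t_+t_-$. The last two are smooth on $SM$. Near $S(\p M)$ this follows from the Malgrange preparation theorem applied to $t\mapsto\rho(\varphi_t(x,v))$; see also \cite[Section 3.2]{PSU23}. Thus $G$ and $z$ are smooth. Moreover $Xz=F-G$, $z|_{\p SM}=0$, and $z$ has parity $m+1$.

Since $XG=0$, we have $(G,Xy)=0$ for every $y\in H^1_0(SM)$. Hence $(\ell_m(f-d^sp),G)=\norm{G}^2$ for all $p\in H^1_0$, which proves $\norm{G}\le\norm{f}_*$. The same orthogonality and Lemma \ref{lem:gauge} give
\[
\norm{f}_*^2\le\norm{G}^2+\norm{X(z_{>m})}^2\le\norm{G}^2+\norm{G_{>m}}^2+Q_{m+1}(z).
\]

Only the indices $k=m+2,m+4,\dots$ contribute to $Q_{m+1}(z)$. Let $\psi(l)=0$ for $l\le m+1$, and define the remaining increments by $\sigma_{k-1}=\sigma_k=a_k$ for these $k$. Then $0\le\psi(l)\le2(l-m-1)$ for $l>m$. By \eqref{eq:Q} and \eqref{eq:PsiX}, and because $\Psi z$ vanishes on $\p SM$ and $\Psi F=0$,
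\[
Q_{m+1}(z)=-(G,[\Psi,X]z)=-(G,\Psi Xz)=(G,\Psi G).
\]
For $l>m$ the total coefficient of $\norm{G_l}^2$ is thus $2+\psi(l)\le2(l-m)$, as claimed.

For sharpness take $m=0$ and $f=|x|^2$ on the Euclidean unit disc. Then $G=G_0+G_2$, with $G_0=(1+|x|^2)/3$ and $G_2=(|x|^2-2\langle x,v\rangle^2)/3$. After division by the volume of $SM$, the numbers $\norm{f}_*^2$, $\norm{G_0}^2$ and $\norm{G_2}^2$ are $\frac13$, $\frac7{27}$ and $\frac1{54}$. Equality therefore holds in the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tensor}]
Equip $T_xM$ with the standard Gaussian measure. The projection of the polynomial $f_x(\xi,\dots,\xi)$ onto the Hermite polynomials of degree $m$ has squared norm $m!\,|f_x|^2$. It is the whole polynomial when $f_x$ is trace-free. Passing to polar coordinates, we get
\[
|f_x|^2\le\gamma_m^2\int_{S_xM}|\ell_mf|^2,\qquad\gamma_m^2=\frac{2^{m-1}\Gamma(m+d/2)}{\pi^{d/2}\,m!},
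\]
with equality in the trace-free case. Thus $\norm{f_s}_{L^2}\le\gamma_m\norm{f}_*$. Since $\gamma_m\asymp2^{m/2}(m+1)^{(d-2)/4}$, the first claim follows from \eqref{eq:main}.

On a Euclidean domain take $f\ne0$ constant and trace-free. Then $f=f_s$ and $I_mf=\tau\,\ell_mf$. The function $\tau$ is Lipschitz on $\p SM$, and $\nabla^\parallel\ell_mf=0$. Hence $\norm{I_mf}_{H^1_T(\p SM)}\le C\norm{\ell_mf}=C\gamma_m^{-1}\norm{f_s}_{L^2}$.
\end{proof}

\begin{Remark}\label{rem:zero}
The norm of the zero extension cannot be replaced by that of $[L^2(\p_+SM),H^1_T(\p_+SM)]_{1/2}$, even for $m=0$. On the unit disc, $f_\varepsilon=(1+\varepsilon^2-|x|^2)^{-1/2}$ is unbounded in $L^2$ as $\varepsilon\to0$, and $I_0f_\varepsilon=2\arctan(|\mu|/\varepsilon)$ on $\p_+SM$. There $I_0f_\varepsilon-\pi$ is $O(\varepsilon^{1/2})$ in $L^2$ and $O(\varepsilon^{-1/2})$ in $H^1$, so it stays bounded in that interpolation space.
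\end{Remark}

\section{Sharpness and positive curvature}

The remaining assertions are proved with oscillating functions, whose degree is determined by the vertical gradient of the phase.

\begin{Lemma}\label{lem:packet}
Let $O\subset SM^{\rm int}$ be open, let $\phi\in C^\infty(O)$ be real, and let $b\in C_c^\infty(O)$. Put $e=be^{im\phi}$. If $|\vd\phi|<1$ on $\operatorname{supp}b$, then $e_{>m}=O(m^{-\infty})$. If $|\vd\phi|>1$ on $\operatorname{supp}b$, then $e_{\le m}=O(m^{-\infty})$. Both statements hold in every Sobolev norm.
\end{Lemma}

\begin{proof}
Let $m$ be large, with $l>m$ in the first case and $l\le m$ in the second. The function $q=m^2|\vd\phi|^2-\lambda_l$ satisfies $|q|\ge c(m+l)^2$ on $\operatorname{supp}b$, and each derivative of $1/q$ is $O((m+l)^{-2})$ there. For a fixed first order operator $L_1$,
\[
(\Delta-\lambda_l)\big(e^{im\phi}b/q\big)=e^{im\phi}\big(b+(mL_1+\Delta)(b/q)\big).
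\]
The left side has no component of degree $l$. Hence $e_l$ is unchanged when $b$ is replaced by $-(mL_1+\Delta)(b/q)$, which gains a factor $(m+l)^{-1}$. Iterating, we get $\norm{e_l}\le C_N(m+l)^{-N}$ for all $N$, and summing gives the claims in $L^2$. The partial sums are contractions for the norms $\norm{\cdot}_k$, and $\norm{e}_k=O(m^k)$. Interpolation gives the other norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Choose $y_0=(x_0,v_0)\in SM^{\rm int}$ and $\xi\perp v_0$ with $\langle R\xi,\xi\rangle>0$. Take a flow box $O$ around $y_0$ that is disjoint from its image under $v\mapsto-v$. In $O$ choose a real function $\phi$ with
\[
X\phi=0,\qquad\vd\phi(y_0)=\xi,\qquad\hd\phi(y_0)=0.
\]
By \eqref{eq:comm}, $J=\vd\phi$ satisfies $XJ=-\hd\phi$ and $X^2J=-RJ$. Thus $X|J|^2=0$ and $X^2|J|^2<0$ at $y_0$. After multiplying $\phi$ by a constant, we have for some small $t_0>0$
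\[
|J(y_0)|>1>|J(\varphi_{\pm t_0}y_0)|.
\]
Let $b\ge0$ be the product of two cutoffs in the flow box. The first depends on time, equals $1$ on $[-t_0,t_0]$, and is supported in a slightly larger interval. The second is constant along the flow and is supported close to the orbit of $y_0$. We can arrange that $b(y_0)=1$ and $|J|<1$ on $\operatorname{supp}Xb$.

Put $e=be^{im\phi}$ and $u=e+(-1)^{m+1}\check e$. The function $Xu$ has parity $m$, so $(Xu)_{\le m}=\ell_mf$ for a smooth tensor $f$, supported in a fixed compact subset of the interior. Since $Xe=(Xb)e^{im\phi}$, Lemma \ref{lem:packet} gives $(Xu)_{>m}=O(m^{-\infty})$. Also $I(Xu)=0$. Hence $I_mf=O(m^{-\infty})$ in every Sobolev norm.

It remains to bound $\norm{f}_*$ from below. Take a cutoff $b'\ge0$ with $b'(y_0)=1$, supported where $|J|>1$, and put $e'=b'e^{im\phi}$. Then $(u,e')=\int bb'>0$, while $e'_{\le m}=O(m^{-\infty})$. It follows that $\norm{u_{>m}}\ge c>0$ for large $m$. For every $p\in H^1_0(S^{m-1}(T^*M))$, the Poincar\'e inequality along geodesics gives
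\[
c\le\norm{u-\ell_{m-1}p}\le(\max\tau)\norm{X(u-\ell_{m-1}p)}\le(\max\tau)\norm{\ell_m(f-d^sp)}+O(m^{-\infty}).
\]
Thus $\norm{f}_*$ is bounded below, and the growth statement follows. The final equivalence combines this with \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{thm:main}]
For $j=0,1$ fix a smooth $j$-tensor $f_j$ with $I_jf_j\ne0$. If $m\equiv j\pmod 2$, define $f$ by $\ell_mf=\ell_jf_j$. Then $I_mf$ and $G$ do not depend on $m$, and $\norm{f}_*\ge\norm{G}>0$ by Theorem \ref{thm:absolute}. Hence the best constant $C(m)$ in the first inequality is bounded away from zero.

For the second inequality, choose a small open set $\mathcal V\subset\{-1<\mu<0\}\subset\p_+SM$. The field $Y$ does not vanish there, so we may choose a real function $\phi$ on $\mathcal V$ with $Y\phi\ne0$. Extend $\phi$ to be constant along the geodesics issuing from $\mathcal V$. Let $b\ge0$ be a non-zero cutoff supported in the interior of their union, and rescale $\phi$ so that $|\vd\phi|<1$ on $\operatorname{supp}b$. With $e=be^{im\phi}$, define $f$ by
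\[
\ell_mf=(e+(-1)^m\check e)_{\le m}.
\]
Then $\norm{f}_*\le C$.

No geodesic is its own reverse, so $I\check e=0$ on $\mathcal V$ if $\mathcal V$ is small. By Lemma \ref{lem:packet}, $I_mf=\eta+O(m^{-\infty})$ on $\mathcal V$, where $\eta=(Ib)e^{im\phi}\in C_c^\infty(\mathcal V)$. Integration by parts with $Y$ gives $|(h,\eta)_{L^2(\p SM)}|\le Cm^{-1}\norm{h}_{\cH^1}$ for all smooth $h$. Interpolating with the trivial bound in $\cH^0$, we find for large $m$
\[
c\le|(I_mf,\eta)_{L^2(\p SM)}|\le Cm^{-1/2}\norm{I_mf}_{\cH^{1/2}}.
\]
The factor $\sqrt{m+1}$ in \eqref{eq:main} is therefore necessary.
\end{proof}

\end{document}
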